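\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\eps}{\varepsilon}

\title{Exact out-of-distribution generalization under random sparse and dense shifts of unknown form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
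Transfer to an unlabeled population usually starts from an assumption about which part of the distribution changes. Models of random, dense shift avoid this choice, but existing methods for them leave an error that does not vanish with the sample size. We show that the changing part can be learned. Suppose that all populations are reweightings of one distribution by functions of an unknown $s$-dimensional statistic of covariates and outcome, and that the source weights are random. Dense shifts of any number of cells have $s=0$, and sparse and hybrid shifts have small $s$. First, we prove that $s+2$ labeled sources identify the target whenever knowledge of the statistic would, and that $s+1$ sources do not. Then, we give a locally weighted estimator that is consistent and, under a condition on the test functions, $\sqrt n$-normal. Finally, we bound the minimax error given a black-box domain classifier of accuracy $\eps$. Apart from sampling error and logarithms, it falls from order $1$ to $\eps$ to at most $\eps^2$ as the number of sources goes from $s+1$ to $s+3$.
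\end{abstract}

\section{Introduction}

Suppose that we have complete patient records from a few hospitals and want to predict outcomes at a new hospital, where only covariates are recorded. This requires some link between the hospitals. Under covariate shift the link is the law of $Y$ given $X$, and under label shift it is the law of $X$ given $Y$. The analyst has to choose such an invariance in advance, and a wrong choice causes a bias that more data will not remove.

\citet{JR24} call these shifts sparse and study a different model. The population is divided into $m$ cells, and each dataset gives each cell a random weight. Such a dense shift changes the laws of $X$, $Y$, $Y\mid X$ and $X\mid Y$ together. They pool the sources with one coefficient per source and obtain an excess risk of order $1/m$, however large the samples are. They point out that an invariant representation may not be available under dense shift, and they leave open the combination of sparse and dense shifts.

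This raises two questions. Is the remaining error unavoidable? And can a single procedure handle sparse, dense and hybrid shifts without being told which one is present?

Our starting point is that random weights reveal the cells. The likelihood ratio between two sources is constant on each cell, and its values on different cells are almost surely different. A classifier that predicts the source from $(X,Y)$ therefore labels the cells. The target differs from the sources only in the proportions of these labels, which can be estimated from its covariates if the cells have linearly independent covariate distributions. We develop this observation into a general theory.

\subsection{Summary of contributions}

We assume that $K$ sources and the target differ only through the law of an unknown statistic $S(X,Y)$ with values in a space of dimension $s$. The map $S$ is merely measurable, the dimension of $X$ is arbitrary, and the shifts need not be small.

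First, we determine how many sources are needed (Theorem~\ref{thm:id}). If $K\ge s+2$, the output of the ideal domain classifier almost surely carries the same information as $S$. Every target that is identified when $S$ is known is then identified when it is unknown. If $K\le s+1$, this fails on the $s$-dimensional torus for every choice of smooth source weights. In particular, two sources suffice for dense shifts, whatever the number of cells.

Next, we let the pooling coefficients depend on the output of an estimated classifier (Theorem~\ref{thm:est}). The estimator uses neither $s$ nor $m$, and errors of the classifier enter only at second order. For dense shifts that satisfy a rank condition, the excess risk on the target is $O_P(1/n)$, where $n$ is the size of each dataset.

Finally, we prove finite-sample upper and lower bounds (Theorems~\ref{thm:upper} and~\ref{thm:lower}). For a hybrid shift with $m$ cells and $s$ continuous coordinates, the error caused by a classifier of accuracy $\eps$ is at most of order
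\[
m\,\eps^{K-1-s}+\eps^2\log(1/\eps).
\]
No estimator is consistent when $m\eps^{K-1-s}$ is large. The exponent of $\eps$ cannot be improved for $K=s+2$, or for $s+3\le K<(s+1)(s+2)/2$.

Section~\ref{sec:model} treats identification, Section~\ref{sec:ood} estimation and inference, and Section~\ref{sec:minimax} minimax bounds. Section~\ref{sec:discussion} discusses limitations. All proofs of theorems are in the Appendix.

\subsection{Related work}

The random perturbation model is due to \citet{JR22}, and its multi-source version to \citet{JR24}. Later work covers nonparametric regression \citep{LR25} and prediction from target summaries \citep{ZR26}. \citet{JinR26} combine a dense shift with a deterministic shift in a subset of the covariates, which their theory takes as known. These papers treat the dense shift as noise, and its variance remains in their error bounds. We estimate the realized shift. To do so we need several sources, informative covariates, and samples that are large relative to $m$.

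When $S$ is known, the target can be recovered by matching covariate moments, as for covariate shift \citep{Gretton09} and label shift \citep{Lipton18}. \citet{Chen22} allow $S$ to consist of $Y$ and a few unknown coordinates of $X$. Work on identifiable representations \citep{Kong23,Li23,Ng26} relates the number of domains to the number of changing latent factors. It assumes a smooth invertible mixing and a specified latent structure, neither of which is used here.

The closest methods use several domains through linear algebra. \citet{Wu24} train a domain classifier on $(X,Y)$ and calibrate against the linear span of its outputs. \citet{Roberts22} cluster the outputs of a domain classifier and then factorize a matrix. They, and the multi-domain proxy method of \citet{Tsai24}, assume at least as many domains as latent classes; see \citet{Rahimi26} for a related rank condition. By using nonlinear functions of the classifier, we replace the linear dimension of the family of shifts, which may be infinite, by the dimension of $S$. Those papers allow fully latent classes, which we cover only as in Example~\ref{ex:latent}.

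We borrow several ideas. The link between likelihood ratios and sufficiency goes back to \citet{HS49}. The covering argument for Theorem~\ref{thm:id}(a) is that of the probabilistic embedding theorem of \citet{BGS20}; see \citet{BGS23} for quantitative versions. Bridge functions come from proximal inference \citep{Miao18}, and our first-order correction is an instance of Neyman orthogonalization \citep{DML18}. Section~\ref{sec:minimax} adopts the structure-agnostic viewpoint of \citet{BKW23}.

\section{Distributional shifts of unknown form}\label{sec:model}

Let $D=(X,Y)$ take values in a standard Borel space. Fix an unknown base distribution $\PP$ and an unknown measurable statistic $S=S(D)$ with values in a compact metric space $(\cS,d)$. The target $\PP^0$ and the sources $\PP^1,\dots,\PP^K$ are given by
\begin{equation}\label{eq:model}
\frac{d\PP^k}{d\PP}=w_k(S),\qquad w_k=\frac{W^k}{\EE_{\PP}[W^k(S)]}.
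\end{equation}
The source weights $W^1,\dots,W^K$ are random positive Lipschitz functions on $\cS$. The target weight $W^0$ is any bounded nonnegative function with positive mean, and it may depend on the source weights. Given the weights, we observe independent samples: $n$ draws of $D$ from each source and $n$ draws of $X$ from the target.

The sources must vary along $S$ in order to reveal it. Put $F=(\log(W^k/W^K))_{k<K}:\cS\to\RR^{K-1}$. We assume that for some $B\ge1$,
\begin{equation}\label{eq:D}
\Pr\big(|F(z)-F(z')|\le t\,d(z,z')\big)\le (Bt)^{K-1}\qquad\text{for all }z\ne z',\ t>0.
\end{equation}

\begin{example}[Dense shift]\label{ex:dense}
Let $S\in\{1,\dots,m\}$ index an unknown partition of the space of $(X,Y)$ into cells of positive mass. Then \eqref{eq:D} holds if $F(1),\dots,F(m)$ are independent with bounded densities. The sources may be correlated. This covers the model of \citet{JR24} when $D$ determines its bin and the log weight ratios have a bounded density.
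\end{example}

\begin{example}[Sparse and hybrid shifts]\label{ex:hybrid}
Let $\cS_{m,s}=\{1,\dots,m\}\times(\RR/\mathbb Z)^s$. We call its $m$ components sheets, and use the sup-norm distance within a sheet and distance $1$ between sheets. Take $S=(J,V)$, where $J$ is a cell index and $V$ is any bounded $s$-dimensional statistic, rescaled to fit in the torus. For instance, $V$ may be a few covariates, a continuous outcome, or nonlinear features of both. Let
\[
\log W^k(j,v)=a^k(j,v)+\xi^k_j+\langle\zeta^k,(\cos2\pi v,\sin2\pi v)\rangle,
\]
with arbitrary deterministic Lipschitz functions $a^k$. If the $\xi^k_j$ and the entries of the $\zeta^k$ are independent with bounded densities, however small their scale, then \eqref{eq:D} holds. Indeed, given $W^K$, the coordinates of $F(z)-F(z')$ are independent with densities $O(1/d(z,z'))$.
\end{example}

\begin{example}[Latent cells]\label{ex:latent}
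Suppose that the cell $J$ is latent, and that each value of $D$ is compatible with at most $r$ cells. Then \eqref{eq:model} holds with $S=(\PP(J=j\mid D))_{j\le m}$ and $W^k(z)=\sum_jW^k_jz_j$, on a space of dimension $r-1$. Condition \eqref{eq:D} holds if the $W^k_j$ are independent with bounded densities on a compact subset of $(0,\infty)$. To see this, condition on $W^K$ and use $\|z-cz'\|_1\ge\|z-z'\|_1/2$ for all $c>0$.
\end{example}

\paragraph{Notation.} We write $\Pr$ and $E_W$ for probability and expectation over the source weights. All other probabilities are conditional on the weights. Expectation under $\PP^k$ is $\EE^k$, and the average over the $k$-th sample is $\hat\EE^k$. Let $\QQ=K^{-1}\sum_{k=1}^K\PP^k$. The \emph{domain classifier} is the vector $R(D)$ of posterior probabilities of the $K$ sources. Thus
\[
R_k=\frac1K\frac{d\PP^k}{d\QQ}=\rho_k(S),\quad \rho_k=\frac{w_k}{\sum_{l=1}^Kw_l},\qquad
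\frac{d\PP^0}{d\QQ}=f(S),\quad f=\frac{Kw_0}{\sum_{l=1}^Kw_l}.
\]
Both $\QQ$ and $R$ are determined by the source distributions. The conditional expectation $\EE[\,\cdot\mid S]$ is common to all populations. The uniform distribution on $\cS_{m,s}$ is $\mu$.

We call the model \emph{complete} if $\EE_\QQ[u(S)\mid X]=0$ implies $u(S)=0$ for bounded $u$. Completeness is needed to identify all targets even when $S$ is known. If it fails for some $|u|\le1$, then the distinct targets $(1\pm u(S))\QQ$ have the same law of $X$.

\begin{theorem}[Number of sources]\label{thm:id}\leavevmode
\begin{enumerate}
\item[(a)] Assume \eqref{eq:D}, and let $\cS$ have Hausdorff dimension $s<K-1$. For almost all source weights, $S$ is $\PP$-almost surely a measurable function of $R$. Hence the distributions $u(S)\QQ$ and the distributions $g(R)\QQ$ form the same family. If the model is complete, then $\PP^0$ is the only distribution $g(R)\QQ$ with bounded $g$ under which $X$ has its target law.
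\item[(b)] Let $\cS=\cS_{m,s}$ have more than one point, let $K\le s+1$, and let $W^1,\dots,W^K$ be any positive $C^2$ functions. There are a positive $C^2$ target weight and two complete models $(\PP_\pm,S_\pm)$, with $S_\pm\sim\mu$ under $\PP_\pm$ and $Y\in\{-1,1\}$, that have the same sources and the same target law of $X$, while
\[
\EE^0_+[Y\mid X]=-\EE^0_-[Y\mid X]\not\equiv0 .
\]
\end{enumerate}
\end{theorem}

Thus the law of $D$ given $R$ is an invariance that can be learned from the sources, and it holds for every target in the model. Two sources suffice in Example~\ref{ex:dense}, $s+2$ in Example~\ref{ex:hybrid}, and $r+1$ in Example~\ref{ex:latent}. None of these numbers depends on $m$.

\begin{remark}[Completeness under dense shift]\label{rem:complete}
In Example~\ref{ex:dense}, completeness says that the $m$ measures $\PP(X\in\cdot\,,S=j)$ are linearly independent. This is an open condition on $\PP$. On a segment of base distributions with one complete endpoint it fails at most finitely often, since a nonzero determinant is a polynomial along the segment. It does not require $X$ to determine the cell. For instance, if some function of $X$ guesses the cell correctly with probability at least $2/3$ within each cell, then its confusion matrix is diagonally dominant and has an inverse of $\ell^\infty$-norm at most $3$.
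\end{remark}

\section{Out-of-distribution generalization}\label{sec:ood}

Let $\hat R$ be an estimate of $R$ with values in the probability simplex. It may be fitted by any method on a separate sample, and we treat it as fixed for each $n$. For a vector of functions $\xi=(\xi_k(D))_{k=1}^K$, write
\begin{equation}\label{eq:pool}
\hat\EE[\xi]=\frac1K\sum_{k=1}^K\hat\EE^k[\xi_k],\qquad
\bar\EE[\xi]=\frac1K\sum_{k=1}^K\EE^k[\xi_k]=\EE_\QQ\Big[\sum_{k=1}^KR_k\xi_k\Big].
\end{equation}
Theorem~\ref{thm:id} suggests the weights $g(\hat R)$, but their bias is of first order in $\hat R-R$. We instead give an observation from source $k$ the weight
\[
\gamma^g_k=g(\hat R)+\nabla g(\hat R)^\top(e_k-\hat R),
\]
where $e_k$ is the $k$-th unit vector. For linear $g(r)=K\beta^\top r$ we get $\gamma_k^g=K\beta_k$, the weighting of \citet{JR24}. In general, Taylor's theorem gives
\begin{equation}\label{eq:orth}
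\Big|\sum_kR_k\gamma_k^g-g(R)\Big|\le\tfrac12\|\nabla^2g\|_\infty\,|\hat R-R|^2 .
\end{equation}

We choose $g$ by matching test functions $\Phi(X)=(\phi_\ell(X))_{\ell\le L}$, where $L\le\infty$ and $\sum_\ell\phi_\ell^2$ is bounded. Let $\cH$ be the reproducing kernel Hilbert space of a Gaussian kernel on $\RR^K$. For a closed convex set $\mathcal G\subset\cH$ and $\tau>0$, put
\begin{equation}\label{eq:ghat}
\hat g=\argmin_{g\in\mathcal G}\ \big|\hat\EE^0[\Phi]-\hat\EE[\gamma^g\Phi]\big|^2+\tau^2\|g\|_\cH^2 .
\end{equation}
Target means and target parameters are estimated by
\[
\tilde\EE^0[\psi]=\hat\EE[\gamma^{\hat g}\psi(D)],\qquad \hat\theta=\argmin_\theta\tilde\EE^0[\mathcal L(\theta,D)].
\]

\subsection{Inference for target means and parameters}

A function $b(X)$ is a \emph{bridge} for $\psi(D)$ if $\EE[\psi-b\mid S]=0$. In that case $\EE^0[\psi]=\EE^0[b]$. Define $\hat Ag=\hat\EE[\gamma^g\Phi]$, and define $\hat a_\psi\in\cH$ by $\langle\hat a_\psi,g\rangle=\hat\EE[\gamma^g\psi]$. When $\mathcal G=\cH$, problem \eqref{eq:ghat} is a ridge regression with solution $\hat g=\hat A^*(\hat A\hat A^*+\tau^2I)^{-1}\hat\EE^0[\Phi]$. We estimate a bridge and a variance by
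\[
\hat b=\Phi^\top(\hat A\hat A^*+\tau^2I)^{-1}\hat A\hat a_\psi,\qquad
\hat\varsigma^2=\widehat{\mathrm{Var}}{}^0(\hat b)+\frac1{K^2}\sum_{k=1}^K\widehat{\mathrm{Var}}{}^k\big(\gamma_k^{\hat g}(\psi-\hat b)\big).
\]

\begin{theorem}[Consistency and asymptotic normality]\label{thm:est}
Assume \eqref{eq:D} and $s<K-1$. For almost all source weights, the following holds for every bounded $\psi$ as $n\to\infty$, where $\eps_2=\|\hat R-R\|_{L^2(\QQ)}$.
\begin{enumerate}
\item[(a)] Suppose that the model is complete, that $f\le M$, and that the test functions span a dense subspace of $L^1(\QQ_X)$. Let $\mathcal G$ consist of the $g\in\cH$ with $|g|\le M$ on the simplex. If $\tau\to0$ and $n^{-1/2}+\eps_2^2=O(\tau)$, then $\tilde\EE^0[\psi]\to\EE^0[\psi]$ in probability.
\item[(b)] Suppose that $L<\infty$ and that $\psi$ has a bridge in the span of the test functions. Let $\mathcal G=\cH$ and $\tau=n^{-1/3}$. If $\eps_2=o(n^{-1/4})$, then for some $\varsigma^2<\infty$,
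\[
\sqrt n\big(\tilde\EE^0[\psi]-\EE^0[\psi]\big)\xrightarrow{d}N(0,\varsigma^2),\qquad\hat\varsigma^2\xrightarrow{p}\varsigma^2 .
\]
\end{enumerate}
\end{theorem}

If $\varsigma>0$, then $\tilde\EE^0[\psi]\pm1.96\,\hat\varsigma/\sqrt n$ is an asymptotic $95\%$ confidence interval. Its coverage holds conditionally on the realized shifts, and its length tends to zero.

\begin{corollary}[Excess risk under dense shift]\label{cor:erm}
In Example~\ref{ex:dense}, let $K\ge2$, let the matrix $(\EE[\phi_\ell\mid S=j])_{\ell,j}$ have rank $m$, and let $L,\mathcal G,\tau,\eps_2$ be as in Theorem~\ref{thm:est}(b). Let $\theta$ range over a compact convex set on which $\mathcal L$ and its first three derivatives in $\theta$ are uniformly bounded. Suppose that the target risk has a unique minimizer $\theta^0$, which is interior and has a nonsingular Hessian. Then, for almost all source weights, $\sqrt n(\hat\theta-\theta^0)$ is asymptotically centered normal, and
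\[
\EE^0[\mathcal L(\hat\theta,D)]-\EE^0[\mathcal L(\theta^0,D)]=O_P(1/n).
\]
\end{corollary}

In contrast, one coefficient per source reproduces $\PP^0$ only if $\PP^0$ lies in the linear span of the sources. For generic cell weights this takes $m$ sources.

\section{Minimax bounds}\label{sec:minimax}

Theorem~\ref{thm:est} concerns a fixed model. We now give bounds that are uniform over models and explicit in $m$. Let $\cS=\cS_{m,s}$, and assume that $\|\log W^k\|_{C^\alpha}\le B$ almost surely for $1\le k\le K$ and an integer $\alpha\ge2$. Fix $\eps\in(0,1/8]$, $\eta\ge0$ and $N\ge2$. Given the source weights $W$, an adversary chooses a sample space and $(\PP,S,W^0,\psi,\cB,\hat R)$ subject to three conditions.
\begin{enumerate}
\item[(i)] The law of $S$ under $\PP$ is at most $B\mu$, and $\|\log W^0\|_{C^\alpha}\le B$.
\item[(ii)] We have $|\psi|\le1$, and $\cB$ is a set of at most $N$ functions of $X$ bounded by $B$. Some $b\in\cB$ satisfies $|\EE[\psi-b\mid S]|\le n^{-1/2}$.
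\item[(iii)] The classifier satisfies $\QQ(|\hat R-R|>\eps)\le\eta$.
\end{enumerate}
For example, $\cB$ can be a net of any class that contains a bridge. An estimator $T$ sees $\psi$, $\cB$, $\hat R$ and the data, and may use the numerical parameters above. Let $\Risk(T,W)$ be the supremum of the expectation of $|T-\EE^0[\psi]|$ over the adversary's choices. Constants $c,C$, and those implicit in $\lesssim$, depend only on $K,s,\alpha,B$. Put
\[
H=m\,\eps^{-2s/\alpha}\log(n/\eps)+\log N,\qquad
\Gamma=\begin{cases}1,&s=0,\\ \eps^{-1/2},&s\ge1.\end{cases}
\]

\begin{theorem}[Upper bound]\label{thm:upper}
Assume \eqref{eq:D}, $K\ge s+2$ and $n\ge\Gamma^2H$. There is an estimator $T$, not depending on $W$, such that
\[
E_W\Risk(T,W)\lesssim m\,\eps^{K-1-s}+\eps^2\log(1/\eps)+\eta\Gamma+\sqrt{\frac{H\log(1/\eps)}n}.
\]
For $s=0$, the right-hand side can be replaced by $m\eps^{K-1}+\eta+\sqrt{H/n}$.
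\end{theorem}

When $K=s+2$ and $s\ge1$, the image of $F$ is a hypersurface. We say that $F$ has a \emph{crossing} if $F(z_1)=F(z_2)$ for some $z_1\ne z_2$ at which the derivatives of $F$ have rank $s$ and different ranges. Crossings persist under small $C^1$ perturbations of the weights.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\cS_{m,s}$ have more than one point. For all $n$, $\eta$ and $N$, every estimator $T$ satisfies the following, even if it knows $W$.
\begin{enumerate}
\item[(a)] $\Risk(T,W)\ge cn^{-1/2}$.
\item[(b)] If $K\le s+1$, then $\Risk(T,W)\ge c_W$.
\item[(c)] If $s\ge1$, $K=s+2$ and $F$ has a crossing, then $\Risk(T,W)\ge c_W\,\eps$.
\item[(d)] If $s\ge1$ and $K<(s+1)(s+2)/2$, then $\Risk(T,W)\ge c\,\eps^2$.
\item[(e)] If \eqref{eq:D} holds, $K\ge s+2$ and $m\eps^{K-1-s}\ge C$, then $E_W\Risk(T,W)\ge c$.
\end{enumerate}
Here $c_W>0$ may depend on $m$ and $W$, but not on $n$ or $\eps$.
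\end{theorem}

\begin{remark}[Three regimes]
Fix $m$ and $s\ge1$, and take $\eta=0$, $\alpha>2s$, $\eps\ge n^{-1/2}$ and $\log N\lesssim\log n$. Up to logarithms and a factor $\eps^{-s/\alpha}$ in the sampling term, the minimax error is
\[
\begin{cases}
1,&K\le s+1,\\
\eps+n^{-1/2},&K=s+2,\text{ if crossings have positive probability},\\
\eps^2+n^{-1/2},&s+3\le K<(s+1)(s+2)/2 .
\end{cases}
\]
The last expression is an upper bound for all $K\ge s+3$. So for smooth weights, one source beyond the identification threshold lets a classifier of accuracy $n^{-1/4}$ give a nearly parametric rate uniformly over models.
\end{remark}

\begin{remark}[Many cells]\label{rem:many}
Let $s=0$, and replace (iii) by $\|\hat R-R\|_{L^2(\QQ)}\le\eps_2\le1/8$. Apply Theorem~\ref{thm:upper} with $\eps=\max\{(\eps_2^2/m)^{1/(K+1)},1/n\}$ and $\eta=\eps_2^2/\eps^2$. This bounds the minimax error by a constant times
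\[
\big(m\,\eps_2^{K-1}\big)^{2/(K+1)}+\sqrt{(m\log n+\log N)/n},
\]
the bound being trivial when $\eps>1/8$ or $n<H$. By Theorem~\ref{thm:lower}(e), the error is bounded away from zero when $m\eps_2^{K-1}\ge C$. The critical accuracy of the classifier is therefore $m^{-1/(K-1)}$. With an accurate classifier, $\log N\lesssim m\log n$ and $n\gg m^2\log n$, the error is of smaller order than the $m^{-1/2}$ of linear pooling. Remark~\ref{rem:complete} gives a setting in which bridges stay bounded as $m$ grows.
\end{remark}

\section{Discussion}\label{sec:discussion}

Random variation between a few sources determines which part of the distribution changes. The number of sources required is set by the dimension of that part, and a dense shift of finitely many cells adds nothing to this dimension. Sparse, dense and hybrid shifts can therefore be corrected by the same procedure.

The assumptions limit where this applies. The target must shift along the same statistic as the sources, which cannot be fully tested without target outcomes. The covariates must be informative about that statistic. The classifier must resolve the cells, so our bounds offer no improvement over linear pooling when $n$ is comparable to $m$. We have not evaluated the method on data.

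Three questions remain open. The estimator of Theorem~\ref{thm:upper} searches over a net, and we do not know an efficient algorithm with the same uniform guarantee. We have not determined the sharp dependence of the sampling term on $m$, $\alpha$ and $N$. Finally, for $K\ge\max\{s+3,(s+1)(s+2)/2\}$, exponents of $\eps$ above two may be attainable.

\begin{thebibliography}{99}\small
\bibitem[Balakrishnan et al.(2023)]{BKW23} S. Balakrishnan, E. Kennedy and L. Wasserman. The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116, 2023.
\bibitem[Bara\'nski et al.(2020)]{BGS20} K. Bara\'nski, Y. Gutman and A. \'Spiewak. A probabilistic Takens theorem. \emph{Nonlinearity} 33, 2020.
\bibitem[Bara\'nski et al.(2023)]{BGS23} K. Bara\'nski, Y. Gutman and A. \'Spiewak. Regularity of almost-surely injective projections in Euclidean spaces. arXiv:2301.11918, 2023.
\bibitem[Chen et al.(2022)]{Chen22} L. Chen, M. Zaharia and J. Zou. Estimating and explaining model performance when both covariates and labels shift. \emph{NeurIPS}, 2022.
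\bibitem[Chernozhukov et al.(2018)]{DML18} V. Chernozhukov et al. Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21, 2018.
\bibitem[Gretton et al.(2009)]{Gretton09} A. Gretton et al. Covariate shift by kernel mean matching. In \emph{Dataset Shift in Machine Learning}. MIT Press, 2009.
\bibitem[Halmos and Savage(1949)]{HS49} P. Halmos and L. Savage. Application of the Radon--Nikodym theorem to the theory of sufficient statistics. \emph{Annals of Mathematical Statistics} 20, 1949.
\bibitem[Jeong and Rothenh\"ausler(2022)]{JR22} Y. Jeong and D. Rothenh\"ausler. Calibrated inference: statistical inference that accounts for both sampling uncertainty and distributional uncertainty. arXiv:2202.11886, 2022.
\bibitem[Jeong and Rothenh\"ausler(2024)]{JR24} Y. Jeong and D. Rothenh\"ausler. Out-of-distribution generalization under random, dense distributional shifts. arXiv:2404.18370, 2024.
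\bibitem[Jin and Rothenh\"ausler(2026)]{JinR26} Y. Jin and D. Rothenh\"ausler. Augmented inverse hybrid weighting: robust inference under deterministic and random distribution shifts. arXiv:2608.00701, 2026.
\bibitem[Kolmogorov and Tikhomirov(1959)]{KT59} A. Kolmogorov and V. Tikhomirov. $\eps$-entropy and $\eps$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk} 14, 1959.
\bibitem[Kong et al.(2023)]{Kong23} L. Kong et al. Partial identifiability for domain adaptation. arXiv:2306.06510, 2023.
\bibitem[Li et al.(2023)]{Li23} Z. Li et al. Subspace identification for multi-source domain adaptation. \emph{NeurIPS}, 2023.
\bibitem[Lipton et al.(2018)]{Lipton18} Z. Lipton, Y.-X. Wang and A. Smola. Detecting and correcting for label shift with black box predictors. \emph{ICML}, 2018.
\bibitem[Lyubarskaja and Rothenh\"ausler(2025)]{LR25} A. Lyubarskaja and D. Rothenh\"ausler. Nonparametric regression for random unbiased perturbations. arXiv:2511.20905, 2025.
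\bibitem[Miao et al.(2018)]{Miao18} W. Miao, Z. Geng and E. Tchetgen Tchetgen. Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 2018.
\bibitem[Milnor(1965)]{Milnor65} J. Milnor. \emph{Topology from the Differentiable Viewpoint}. University Press of Virginia, 1965.
\bibitem[Ng et al.(2026)]{Ng26} I. Ng et al. A general representation-based approach to multi-source domain adaptation. arXiv:2604.23790, 2026.
\bibitem[Rahiminasab et al.(2026)]{Rahimi26} Z. Rahiminasab, R. Soumi, A. Klami and S. Kaski. Point-identification of a robust predictor under latent shift with imperfect proxies. arXiv:2603.15158, 2026.
\bibitem[Roberts et al.(2022)]{Roberts22} M. Roberts, P. Mani, S. Garg and Z. Lipton. Unsupervised learning under latent label shift. arXiv:2207.13179, 2022.
\bibitem[Tsai et al.(2024)]{Tsai24} K. Tsai et al. Proxy methods for domain adaptation. arXiv:2403.07442, 2024.
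\bibitem[Wu et al.(2024)]{Wu24} J. Wu, J. Liu, P. Cui and Z. S. Wu. Bridging multicalibration and out-of-distribution generalization beyond covariate shift. arXiv:2406.00661, 2024.
\bibitem[Zhang and Rothenh\"ausler(2026)]{ZR26} I. Zhang and D. Rothenh\"ausler. Summary-powered prediction under distribution shift. arXiv:2609.30908, 2026.
\end{thebibliography}

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:id}}

\subsection{Auxiliary lemma}

\begin{lemma}\label{lem:fold}
Let $\cS_{m,s}$ have more than one point, and let $F:\cS_{m,s}\to\RR^p$ be $C^2$ with $p\le s$. Then the integrable functions of $F$ form a proper closed subspace of $L^1(\mu)$.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. For $s\ge1$, append zero coordinates so that $p=s$. The subspace is closed. If it were all of $L^1(\mu)$, it would contain a countable family that separates points, and $F$ would be injective on a set $Z$ of full measure.

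If the maximal rank of the derivative is less than $s$, the constant rank theorem gives an open set on which, in suitable coordinates, $F$ does not depend on the last coordinate. By Fubini's theorem this contradicts injectivity on $Z$.

Otherwise the image of $F$ has interior points. The critical values and $F(Z^c)$ are Lebesgue null, so some regular value in the image has all its preimages in $Z$. A map from a torus to $\RR^s$ is not onto and thus has degree zero modulo two \citep[\S4]{Milnor65}. The number of these preimages is therefore even, which is again a contradiction.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of (a)]
Fix $z\in\cS$ and $\delta,\Lambda,\kappa>0$. Since $s<K-1$, the set $\{z':d(z,z')\ge\delta\}$ is a countable union of sets with diameters $t_i$ such that $\sum_it_i^{K-1}\le\kappa$. Pick a point $z_i$ in each. If $F$ is $\Lambda$-Lipschitz and $F(z')=F(z)$ for some $z'$ with $d(z,z')\ge\delta$, then $|F(z_i)-F(z)|\le\Lambda t_i$ for some $i$. By \eqref{eq:D}, this has probability at most $(B\Lambda/\delta)^{K-1}\kappa$. Let $\kappa\to0$, then $\Lambda\to\infty$ and $\delta\to0$. It follows that $z$ almost surely belongs to
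\[
Z_F=\{z:F^{-1}(F(z))=\{z\}\}.
\]
By compactness, $\{(F,z):z\notin Z_F\}$ is a countable union of closed sets for the uniform topology on $F$. Fubini's theorem now gives $\PP(S\in Z_F)=1$ for almost all weights.

The injective Borel map $F|_{Z_F}$ has a Borel inverse, and $F_k(S)$ differs from $\log(R_k/R_K)$ by a constant. Hence $S$ is a function of $R$. Since also $R=\rho(S)$, the two families coincide, and $\PP^0=g(R)\QQ$ for a bounded $g$. If $g'(R)\QQ$ gives the same law of $X$, apply completeness to $u=(g-g')\circ\rho$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $Z\sim w_K\mu$, where $w_k=W^k/\int W^kd\mu$. Let $Z'$ be a conditionally independent copy of $Z$ given $F(Z)$, so that $F(Z')=F(Z)$. Put $X=(Z,Z')$ and let $Y$ be an independent fair sign. Call this distribution $\PP^K$. Define
\[
(S_+,S_-)=\begin{cases}(Z,Z'),&Y=1,\\(Z',Z),&Y=-1,\end{cases}\qquad\frac{d\PP_\pm}{d\PP^K}=\frac1{w_K(S_\pm)} .
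\]
Then $S_\pm\sim\mu$ under $\PP_\pm$. Source $k$ has density $(w_k/w_K)(S_\pm)$ with respect to $\PP^K$. This is a function of $F(Z)$ and is the same for both signs. Both models are complete, because $\EE_\QQ[u(S_\pm)\mid X]=(u(Z)+u(Z'))/2$ and
\[
\EE^K[(u(Z)+u(Z'))^2]=2\EE^K[u(Z)^2]+2\EE^K\big[\EE^K[u(Z)\mid F(Z)]^2\big]\ge2\EE^K[u(Z)^2].
\]
By Lemma~\ref{lem:fold}, some smooth $u>0$ with $\EE^K[u(Z)]=1$ is not almost surely a function of $F$. Take $W^0=uW^K$. For both signs, the target law of $X$ has density $(u(Z)+u(Z'))/2$ with respect to its law under $\PP^K$. Moreover,
\[
\EE^0_\pm[Y\mid X]=\pm\frac{u(Z)-u(Z')}{u(Z)+u(Z')},
\]
which is nonzero with positive probability.
\end{proof}

\section{Proof of Theorem~\ref{thm:est} and Corollary~\ref{cor:erm}}

We work on the event of Theorem~\ref{thm:id}(a). Two standard properties of $\cH$ are used: it is dense in the continuous functions on the simplex, and $g$, $\nabla g$ and $\nabla^2g$ are uniformly bounded by a constant times $\|g\|_\cH$.

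Define $Ag=\EE_\QQ[g(R)\Phi]$ and $\langle a_\psi,g\rangle=\EE_\QQ[g(R)\psi]$. Put $y=\EE^0[\Phi]$, $\hat y=\hat\EE^0[\Phi]$ and $r=\hat A\hat g-\hat y$. The objects $\hat A$, $\hat a_\psi$ and $\hat y$ are averages of independent bounded elements of Hilbert spaces, with the Hilbert--Schmidt norm for $\hat A$. Together with \eqref{eq:pool} and \eqref{eq:orth}, this gives, for every bounded $\psi$,
\begin{equation}\label{eq:dev}
\|\hat A-A\|_{\mathrm{op}}+\|\hat a_\psi-a_\psi\|+|\hat y-y|=O_P(n^{-1/2}+\eps_2^2).
\end{equation}
For every $b=c^\top\Phi$, we have the identity
\begin{equation}\label{eq:decomp}
\tilde\EE^0[\psi]-\EE^0[\psi]=\langle\hat a_{\psi-b}-a_{\psi-b},\hat g\rangle+\EE_\QQ\big[(\hat g(R)-f(S))(\psi-b)\big]+c^\top r+c^\top(\hat y-y).
\end{equation}

\subsection{Auxiliary lemma}

\begin{lemma}\label{lem:ridge}
Let $A$ be a bounded operator between Hilbert spaces, let $x\in\operatorname{range}(A^*)$, and let $y=Ax$. Suppose that $\tau\to0$ and $\|\hat A-A\|+\|\hat y-y\|=o_P(\tau)$. Then the minimizer $\hat x$ of $\|\hat Ax'-\hat y\|^2+\tau^2\|x'\|^2$ over $x'$ satisfies $\hat x\to x$ in probability and $\|\hat A\hat x-\hat y\|=O_P(\tau)$.
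\end{lemma}

\begin{proof}
Comparison with $x$ gives $\|\hat A\hat x-\hat y\|^2+\tau^2\|\hat x\|^2\le\tau^2(\|x\|^2+o_P(1))$. This proves the second claim, and shows that $\|\hat x\|^2\le\|x\|^2+o_P(1)$ and $A\hat x\to y$. Writing $x=A^*\lambda$, we get $\langle\hat x,x\rangle=\langle A\hat x,\lambda\rangle\to\|x\|^2$. Hence $\|\hat x-x\|\to0$.
\end{proof}

\subsection{Proofs of the theorem and the corollary}

\begin{proof}[Proof of (a)]
Since $f(S)$ is a function of $R$ bounded by $M$, it is an $L^1(\QQ)$-limit of functions $g(R)$ with $g\in\mathcal G$. By \eqref{eq:dev}, the minimum in \eqref{eq:ghat} therefore tends to zero in probability, and so do $r$ and $\tau\|\hat g\|_\cH$. For fixed $c$, all terms of \eqref{eq:decomp} except the second are then $o_P(1)$. The second is at most $2M\,\EE_\QQ|\EE[\psi-b\mid S]|$ in absolute value.

It remains to show that the functions $\EE[c^\top\Phi\mid S]$ are dense among the integrable functions of $S$. If a bounded $u(S)$ is orthogonal to all of them, then $\EE_\QQ[u(S)\mid X]$ is orthogonal to a dense subspace of $L^1(\QQ_X)$ and vanishes. Completeness gives $u(S)=0$, and the Hahn--Banach theorem finishes the proof.
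\end{proof}

\begin{proof}[Proof of (b)]
As in (a), $y$ lies in the closure of $\operatorname{range}(A)$, which is finite-dimensional. Hence $y=Ag^\dagger$ for some $g^\dagger\in\operatorname{range}(A^*)$. If $c_0\perp\operatorname{range}(A)$, then $\EE[c_0^\top\Phi\mid S]=\EE_\QQ[c_0^\top\Phi\mid R]=0$. We may thus choose the bridge $b=c^\top\Phi$ with $c=Ah$ for some $h\in\cH$. Note that $a_{\psi-b}=0$, that is, $a_\psi=A^*c$. Lemma~\ref{lem:ridge}, applied to $(A,g^\dagger)$ and to $(A^*,c)$, gives
\[
\|\hat g-g^\dagger\|_\cH=o_P(1),\qquad|r|=O_P(\tau),\qquad\|\hat b-b\|_\infty=o_P(1).
\]

Consider \eqref{eq:decomp}. The second term is zero. The normal equation $\hat A^*r=-\tau^2\hat g$ shows that the third is
\[
-\tau^2\langle h,\hat g\rangle+((A-\hat A)h)^\top r=o_P(n^{-1/2}).
\]
By \eqref{eq:dev}, the first is $\hat\EE[\gamma^{g^\dagger}(\psi-b)]+o_P(n^{-1/2})$, and this average has expectation $O(\eps_2^2)=o(n^{-1/2})$. Let $\gamma_k^\dagger=g^\dagger(R)+\nabla g^\dagger(R)^\top(e_k-R)$. Then $\|\gamma_k^{g^\dagger}-\gamma_k^\dagger\|_{L^2(\PP^k)}=O(\eps_2)$, so Chebyshev's inequality yields
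\[
\tilde\EE^0[\psi]-\EE^0[\psi]=(\hat\EE^0-\EE^0)[b]+\frac1K\sum_{k=1}^K(\hat\EE^k-\EE^k)[\gamma_k^\dagger(\psi-b)]+o_P(n^{-1/2}).
\]
The central limit theorem applies, with $\varsigma^2=\mathrm{Var}^0(b)+K^{-2}\sum_k\mathrm{Var}^k(\gamma_k^\dagger(\psi-b))$. The convergences just used and the law of large numbers give $\hat\varsigma^2\to\varsigma^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:erm}]
By the rank condition, every bounded $\psi$ has a bridge in the span of $\Phi$. The signed measure $\tilde\EE^0$ has total variation $O(\|\hat g\|_\cH)=O_P(1)$. Thus the estimated risk is Lipschitz in $\theta$ with constant $O_P(1)$. It converges pointwise by Theorem~\ref{thm:est}(b), hence uniformly, and $\hat\theta$ is consistent. Expanding the first-order condition gives
\[
\big(\EE^0[\partial_\theta^2\mathcal L(\theta^0,D)]+o_P(1)\big)(\hat\theta-\theta^0)=-\tilde\EE^0[\partial_\theta\mathcal L(\theta^0,D)].
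\]
Apply Theorem~\ref{thm:est}(b) to linear combinations of the right-hand side. The excess risk is $O(|\hat\theta-\theta^0|^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

Put $q=K-1-s\ge1$. We treat $s\ge1$, and give the changes for $s=0$ at the end.

\subsection{The estimator}

The pair $(\rho,f):\cS\to\RR^K\times\RR$ lies in a $C^\alpha$-ball of radius $C$. Take an $\eps^2$-net of this ball in the sup norm, consisting of elements of the ball, and call its members candidates. The $\delta$-entropy of a $C^\alpha$-ball on the $s$-torus is $O(\delta^{-s/\alpha})$ \citep{KT59}, so the net can be chosen with log-cardinality $O(m\eps^{-2s/\alpha})$.

Fix a candidate $(\tilde\rho,\tilde f)$. Let $G(z)$ be the $K\times s$ Jacobian of $\tilde\rho$, and put
\[
\Omega=G^\top G+\eps I,\qquad v_0=G\,\Omega^{-1}\nabla\tilde f .
\]
Call $z$ \emph{ambiguous} if some $z''$ has $|\tilde\rho(z'')-\tilde\rho(z)|\le8\eps$ and $d(z,z'')>2\sqrt\eps$. Let $v=0$ at ambiguous points and $v=v_0$ elsewhere. Define the affine functions
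\[
\ell_z(r)=\tilde f(z)+v(z)^\top(r-\tilde\rho(z)),\qquad r\in\RR^K.
\]
Fix a finite ordered subset of $\cS$ whose image under $\tilde\rho$ is $\eps$-dense in $\tilde\rho(\cS)$. Let $z(r)$ be its first element that minimizes $|r-\tilde\rho(z)|$. Put
\[
\gamma_k=\ell_{z(\hat R)}(e_k),\qquad g(r)=\ell_{z(r)}(r),\qquad\osc=\sup_{|r-\hat R|\le\eps}|\ell_{z(\hat R)}(r)-g(r)| .
\]
Since $|v|\lesssim\Gamma$, the variables $\gamma_k$, $g(R)$ and $\osc$ are $O(\Gamma)$. We select the candidate that minimizes
\[
\hat{\mathcal C}=\max_{b\in\cB}\big|\hat\EE^0[b]-\hat\EE[\gamma b]\big|+\hat\EE[\osc]+\sqrt{H(1+\hat\EE[\gamma^2])/n},
\]
and let $T$ be $\hat\EE[\gamma\psi]$, truncated to $[-1,1]$.

\subsection{Auxiliary lemmas}

Call a candidate \emph{close} if it is within $\eps^2$ of $(\rho,f)$. The coordinates of $\rho$ are bounded below, and $F_k-\log(\rho_k/\rho_K)$ is constant. So there is a constant $C_1$ such that, for close candidates, $|\tilde\rho(z)-\tilde\rho(z')|\le16\eps$ implies $|F(z)-F(z')|\le C_1\eps$. Let $\sigma_0(z)$ be the smallest singular value of the Jacobian $F'(z)$, and put
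\begin{gather*}
\sigma=\max(\sigma_0,\sqrt\eps),\qquad\Delta(z)=\max\{d(z,z'):|F(z')-F(z)|\le C_1\eps\},\\
\err=\eps^2\sigma^{-3}+\Delta\,1\{\Delta>\sqrt\eps\}.
\end{gather*}
These functions depend on the source weights but not on the adversary's choices.

\begin{lemma}\label{lem:local}
For a close candidate, if $|r-\tilde\rho(z)|\le4\eps$ and $|r-\tilde\rho(z')|\le4\eps$, then
\[
|v(z')|\lesssim1/\sigma(z),\qquad|\ell_z(r)-\ell_{z'}(r)|\lesssim\err(z).
\]
\end{lemma}

\begin{proof}
The difference $\tilde\rho-\rho$ is at most $\eps^2$ and has bounded second derivatives, so its first derivatives are $O(\eps)$. Hence $\Omega\succeq c\sigma^2I$. Consequently
\[
\|\Omega^{-1}\|\lesssim\sigma^{-2},\qquad\|G\Omega^{-1}\|\lesssim\sigma^{-1},\qquad\|G\Omega^{-1}G^\top\|\le1 .
\]
Using $\partial\Omega^{-1}=-\Omega^{-1}(\partial G^\top G+G^\top\partial G)\Omega^{-1}$ and $\nabla\tilde f-G^\top v_0=\eps\Omega^{-1}\nabla\tilde f$, we obtain
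\begin{equation}\label{eq:v}
|v_0|\lesssim\sigma^{-1},\qquad|\partial v_0|\lesssim\sigma^{-2},\qquad|\nabla\tilde f-G^\top v_0|\lesssim\eps\sigma^{-2}.
\end{equation}
Points within distance $2\sqrt\eps<1$ lie on the same sheet, and their values of $\sigma$ are comparable because $\sigma_0$ is Lipschitz. If $v(z')\ne0$, then $z'$ is not ambiguous and $d(z,z')\le2\sqrt\eps$. This proves the first claim.

For the second, note that $d(z,z')\le\Delta(z)$. If $\Delta(z)>\sqrt\eps$, then $|v|\lesssim\eps^{-1/2}$ gives $|\ell_z(r)-\ell_{z'}(r)|\lesssim d(z,z')+\sqrt\eps\lesssim\Delta(z)$.

Suppose that $\Delta(z)\le\sqrt\eps$. Every $z''$ whose image is within $8\eps$ of $\tilde\rho(z)$ or $\tilde\rho(z')$ is within $\sqrt\eps$ of $z$, so neither $z$ nor $z'$ is ambiguous. Write $z'=z+x$ with $|x|\lesssim\sqrt\eps$, and evaluate $G,\Omega,\sigma$ at $z$. Taylor's theorem gives $|Gx|\lesssim\eps$. Hence $x^\top\Omega x\lesssim\eps^2$ and $|x|\lesssim\eps/\sigma$. Now
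\[
\ell_z(r)-\ell_{z'}(r)=\big[\tilde f(z)-\tilde f(z')+v_0(z)^\top(\tilde\rho(z')-\tilde\rho(z))\big]+(v_0(z)-v_0(z'))^\top(r-\tilde\rho(z')).
\]
By \eqref{eq:v}, the bracket is $O(\eps|x|\sigma^{-2}+|x|^2\sigma^{-1})$ and the last term is $O(\eps|x|\sigma^{-2})$. Both are $O(\eps^2\sigma^{-3})$.
\end{proof}

\begin{lemma}\label{lem:geom}
For every $z$, we have $E_W[\sigma(z)^{-2}]\lesssim\log(1/\eps)$ and $E_W[\err(z)]\lesssim m\eps^q+\eps^2\log(1/\eps)$.
\end{lemma}

\begin{proof}
For $0\le a\le1/2$ and $\|u\|_\infty=1$, put $U(a,u)=\int_0^1F'(z+\lambda au)u\,d\lambda$. This function is $C$-Lipschitz, and equals $(F(z+au)-F(z))/a$ for $a>0$. By \eqref{eq:D},
\begin{equation}\label{eq:U}
\Pr(|U(a,u)|\le t)\lesssim t^{K-1}.
\end{equation}
Fatou's lemma extends this to $a=0$.

A union bound over a $t$-net of directions, of size $O(t^{1-s})$, gives $\Pr(\sigma_0(z)\le t)\lesssim t^{q+1}$ for $t\le1$. Sum over dyadic $t$ between $\sqrt\eps$ and $1$. This gives the first claim, and shows that $\eps^2E_W[\sigma^{-3}]$ is $O(\eps^{3/2})$ for $q=1$ and $O(\eps^2\log(1/\eps))$ for $q\ge2$.

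A union bound over an $\eps$-net of the other sheets gives $\Pr(\Delta(z)=1)\lesssim m\eps^{-s}\eps^{K-1}=m\eps^q$.

Finally, let $\sqrt\eps\le\delta\le1/2$ and $t=\eps/\delta\le\delta$. If $\Delta(z)$ lies in $I=[\delta,\min(2\delta,1/2)]$, then $|U(a,u)|\le C_1t$ for some $a\in I$ and some $u$. These pairs $(a,u)$ have a $t$-net of size $O((\delta/t)\,t^{1-s})$. By \eqref{eq:U}, the event has probability $O(\delta t^q)$. Summing over $\delta=2^i\sqrt\eps$, the contribution to $E_W[\err(z)]$ is $O(\eps^q\sum_\delta\delta^{2-q})$. This is $O(\eps)$ for $q=1$ and $O(\eps^2\log(1/\eps))$ for $q\ge2$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}
Fix the source weights and the adversary's choices. Let $\mathcal C$ be $\hat{\mathcal C}$ with $\EE^0,\bar\EE$ in place of $\hat\EE^0,\hat\EE$. The assumption $n\ge\Gamma^2H$ gives $\Gamma H/n\le\sqrt{H/n}$. By Bernstein's inequality and a union bound, the following hold with probability at least $1-1/n$, for all candidates and all $b\in\cB\cup\{\psi\}$:
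\begin{gather*}
|(\hat\EE-\bar\EE)[\gamma b]|\lesssim\sqrt{H(1+\bar\EE[\gamma^2])/n},\qquad
\max_{b'\in\cB}|(\hat\EE^0-\EE^0)[b']|\lesssim\sqrt{H/n},\\
|(\hat\EE-\bar\EE)[\osc]|\le\tfrac12\bar\EE[\osc]+C\sqrt{H/n},\qquad
|(\hat\EE-\bar\EE)[\gamma^2]|\le\tfrac12\bar\EE[\gamma^2]+C .
\end{gather*}
On this event, $\hat{\mathcal C}$ and $\mathcal C$ agree up to constant factors. Its complement adds at most $2/n$ to the risk.

\emph{The criterion bounds the error of every candidate.} Since $\ell_z$ is affine, $\sum_kR_k\gamma_k=\ell_{z(\hat R)}(R)$. Condition (iii) therefore gives
\begin{equation}\label{eq:osc}
\EE_\QQ\Big|\sum_kR_k\gamma_k-g(R)\Big|\lesssim\bar\EE[\osc]+\eta\Gamma .
\end{equation}
Let $b$ be as in (ii). As $g(R)$ is a function of $S$, we have $|\EE_\QQ[g(R)(\psi-b)]|\le n^{-1/2}\EE_\QQ|g(R)|$. By \eqref{eq:osc}, $\EE_\QQ|g(R)|\lesssim\bar\EE|\gamma|+\bar\EE[\osc]+\eta\Gamma$. Hence $|\bar\EE[\gamma(\psi-b)]|\lesssim\mathcal C+\eta\Gamma$. The decomposition
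\[
\hat\EE[\gamma\psi]-\EE^0[\psi]=(\hat\EE-\bar\EE)[\gamma\psi]+\bar\EE[\gamma(\psi-b)]+(\bar\EE[\gamma b]-\EE^0[b])+\EE^0[b-\psi]
\]
then bounds the error by $O(\mathcal C+\eta\Gamma)$. For the selected candidate we conclude that $|T-\EE^0[\psi]|\lesssim\min\mathcal C+\eta\Gamma$.

\emph{The criterion is small for a close candidate.} Suppose that $|\hat R-R|\le\eps$ and $|r-\hat R|\le\eps$. Then $\tilde\rho(S)$, $\tilde\rho(z(r))$ and $\tilde\rho(z(\hat R))$ are all within $4\eps$ of $r$. Lemma~\ref{lem:local} with $z=S$ gives $\osc\lesssim\err(S)$ and $|\gamma_k|\lesssim1/\sigma(S)$. Whatever the value of $\hat R$, the same lemma with $r=R$ gives
\[
|g(R)-f(S)|\le|g(R)-\ell_S(R)|+|\ell_S(R)-f(S)|\lesssim\err(S)+\eps^2/\sigma(S)\lesssim\err(S).
\]
The law of $S$ under $\QQ$ is at most $C\mu$, and $\EE^0[b]=\EE_\QQ[f(S)b]$ for every $b$. With \eqref{eq:osc}, we get
\[
\min\mathcal C\lesssim\int\err\,d\mu+\eta\Gamma+\Big\{\frac Hn\Big(\int\sigma^{-2}d\mu+\eta\Gamma^2\Big)\Big\}^{1/2}.
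\]
Here $(H\eta\Gamma^2/n)^{1/2}\le\eta\Gamma+\Gamma H/n$. The bound does not involve the adversary's choices. Take $E_W$, and apply Jensen's inequality and Lemma~\ref{lem:geom}.

\emph{The case $s=0$.} Take $v=0$ and a net of precision $\min(\eps^2,1/n)$, which has log-cardinality $O(m\log(n/\eps))$. Lemma~\ref{lem:local} holds trivially with $\sigma=1$ and $\err=1\{\Delta=1\}$. We have $|\ell_S(R)-f(S)|\le1/n$, and $E_W[\err(z)]\lesssim m\eps^{K-1}$ by \eqref{eq:D}. The rest of the argument is unchanged.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

In this section $S\sim\mu$ under $\PP$, so $w_k=W^k/\int W^kd\mu$ and $\rho$ is determined by $W$. A target weight is \emph{admissible} if it satisfies (i). A finite Borel partition $\mathcal A$ of $\cS$ is \emph{fine} if $\rho(A)$ has diameter at most $\eps$ for each $A\in\mathcal A$. Any finite disjoint family of sets with this property extends to a fine partition.

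\subsection{Auxiliary lemma}

The following lemma says that no estimator can improve on the best local combination of the sources.

\begin{lemma}\label{lem:lower}
For every fine partition $\mathcal A$, every admissible $W^0$ and every estimator $T$,
\[
\Risk(T,W)\ge\frac12\sum_{A\in\mathcal A}\lambda(A),\qquad
\lambda(A)=\min_{\beta\in\RR^K}\int_A\Big|w_0-\sum_{k=1}^K\beta_kw_k\Big|\,d\mu .
\]
\end{lemma}

\begin{proof}
By $L^1$--$L^\infty$ duality,
\begin{equation}\label{eq:dual}
\lambda(A)=\max\Big\{\int_Auw_0\,d\mu:\ |u|\le1,\ \int_Auw_k\,d\mu=0\text{ for }1\le k\le K\Big\}.
\end{equation}
Let $u$ be a maximizer on each $A$.

We first build two models with a latent variable $Z\sim\mu$. Given $Z$, draw signs $(V,Y)$ with probabilities $\{1+(v\pm y)u(Z)/2\}/4$ for $v,y\in\{-1,1\}$. Let $O=(A(Z),V,Y)$, where $A(Z)\in\mathcal A$ contains $Z$. Population $k$ is obtained by reweighting with $w_k(Z)$. In each source, $(V,Y)$ is uniform given $A(Z)$, so the law of $O$ does not depend on the sign $\pm$. The target law of $(A(Z),V)$ does not depend on it either. Moreover,
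\[
\EE_\pm[Y\mp V\mid Z]=0,\qquad\EE^0_\pm[Y]=\pm\frac12\sum_A\lambda(A).
\]

Next, we make $Z$ a function of the data without revealing it. We can represent each model as $Z=\kappa_\pm(O,U)$, where $\kappa_\pm$ is measurable and, under the base law, $U$ is uniform on $\RR/\mathbb Z$ and independent of $O$. Let $I$ be independent and uniform on $\{1,\dots,M\}$. For a fixed vector $\xi\in(\RR/\mathbb Z)^M$, put
\[
X=(A(Z),V,I,U'),\qquad U'=U-\xi_I,\qquad S=\kappa_\pm(O,U'+\xi_I).
\]
Then $S=Z$ is a statistic of $(X,Y)$. Take $\psi=Y$ and $\cB=\{V,-V\}$, and let $\hat R$ be a fixed point of $\rho(A(Z))$. These do not depend on $\xi$ or on the sign, and (i)--(iii) hold with $\eta=0$.

Now draw $\xi$ uniformly. If the $(K+1)n$ sampled values of $I$ are distinct, the sampled values of $U'$ are independent and uniform, and independent of the other observations. The two mixture laws of the data are therefore within total variation $(K+1)^2n^2/M$. Le Cam's two-point bound and $M\to\infty$ complete the proof.
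\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of (a)]
Let $X=(S,V)$ and $\psi=Y=V$, where $V$ is a Bernoulli variable independent of $S$. Take $\cB=\{V\}$ and $\hat R=R$. The problem is then to estimate a Bernoulli mean from $(K+1)n$ draws.
\end{proof}

\begin{proof}[Proof of (b)]
By Lemma~\ref{lem:fold}, the products of $W^K$ with functions of $F$ form a proper closed subspace of $L^1(\mu)$. Admissible weights span a dense subspace, so some admissible $w_0$ has positive distance from it. Let $\mathcal A$ consist of preimages under $\rho$ of small sets. Every function that is a linear combination of $w_1,\dots,w_K$ on each $A$ lies in that subspace. Hence $\sum_A\lambda(A)$ is at least this distance.
\end{proof}

\begin{proof}[Proof of (c)]
Here constants may depend on $m$ and $W$. The risk is nondecreasing in $\eps$, so we may assume that $\eps$ is small. Choose an admissible $W^0$ with $f(z_1)\ne f(z_2)$. The map $\rho$ is $F$ followed by a diffeomorphism onto the open simplex, so it has the same crossing. By the implicit function theorem, there is an $(s-1)$-dimensional manifold of common values $y=\rho(z_1(y))=\rho(z_2(y))$, with $z_i(y)$ near $z_i$.

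Let $G_i$ be the Jacobian of $\rho$ at $z_i(y)$. For $\beta\in\RR^K$, let $\beta'$ be its projection on the vectors with coordinate sum zero. The ranges of $G_1$ and $G_2$ span this space. Thus, uniformly on a small piece of the manifold,
\[
|f(z_1(y))-f(z_2(y))|\ge c,\qquad|G_1^\top\beta|+|G_2^\top\beta|\ge c|\beta'| .
\]
Choose at least $c\eps^{1-s}$ values $y$ in this piece that are $\eps$-separated. Let $A_y$ be the union of the two balls of radius $h\asymp\eps$ around the points $z_i(y)$, with $h$ so small that $|\rho-y|<\eps/2$ on $A_y$. These sets are disjoint.

By Taylor's theorem and the equivalence of norms on affine functions, the average of $|f-\beta^\top\rho|$ over the $i$-th ball is at least
\[
c\big(|f(z_i(y))-\beta^\top y|+h|G_i^\top\beta|\big)-C(h+h^2|\beta'|).
\]
The sum over $i=1,2$ is at least $c(1+h|\beta'|)-C(h+h^2|\beta'|)$, which exceeds $c/2$ for small $h$, uniformly in $\beta$. Since $\sum_{l=1}^Kw_l$ is bounded below, $\lambda(A_y)\gtrsim\eps^s$. Summing over $y$ gives the claim.
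\end{proof}

\begin{proof}[Proof of (d)]
Take a fine partition into cubes of side $h\asymp\eps$, with $1/h$ a multiple of $4$. Consider the cubes $A$ inside $\{1,\dots,m\}\times[1/4,3/4]^s$, which have total mass $2^{-s}$. The polynomials of degree at most two in $s$ variables form a space of dimension greater than $K$. So some such polynomial $u_A$, with $\sup_A|u_A|=1$, is orthogonal to $w_1,\dots,w_K$ on $A$.

By scaling and equivalence of norms, $\int_Au_A^2\,d\mu\gtrsim\mu(A)$, and the coefficients of $u_A$ in the monomials $v^a$ are $O(h^{-2})$. Therefore
\[
\sum_{|a|\le2}\Big|\int_Au_Av^a\,d\mu\Big|\gtrsim h^2\mu(A).
\]
Let $\chi$ be a smooth cutoff supported in $(0,1)^s$ and equal to one on $[1/4,3/4]^s$. On our cubes, $v^a$ is a fixed linear combination of the admissible weights $1$ and $1+c\chi v^a$. One of these finitely many weights thus has $\sum_A|\int_Au_Aw_0\,d\mu|\gtrsim h^2$. Apply \eqref{eq:dual} and Lemma~\ref{lem:lower}.
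\end{proof}

\begin{proof}[Proof of (e)]
Cut $\cS$ into $M\asymp m\eps^{-s}$ equal cubes, on each of which $\rho$ varies by at most $\eps/3$. For $s=0$ these are the points of $\cS$. Cut the simplex into $M'\lesssim\eps^{1-K}$ boxes of diameter at most $\eps/3$. Assign each cube to the box that contains the image of its center, and let $n_{ij}$ be the number of cubes from sheet $j$ in box $i$.

By \eqref{eq:D}, two cubes of one sheet at lattice distance $l$ share a box with probability $O(l^{1-K})$. This is summable over the lattice because $K-1>s$. Hence $E_W\sum_{i,j}n_{ij}^2\lesssim M$.

In each box, repeatedly remove a block of $K+1$ cubes from distinct sheets, for as long as possible. The cubes left in a box belong to at most $K$ sheets, so the total number left is at most $K\sum_i\max_jn_{ij}$. By the Cauchy--Schwarz inequality, its expectation is
\[
O\big(\sqrt{M'M}\big)=O\big(M(m\eps^{K-1-s})^{-1/2}\big).
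\]
This is at most $M/2$ if $m\eps^{K-1-s}\ge C$. The expected number of blocks is then at least $M/(2K+2)$. The blocks and the remaining cubes form a fine partition.

On each block $A$, we can solve $K$ homogeneous equations in $K+1$ unknowns. This gives a function $u$ that is constant on cubes, has $\max|u|=1$, and is orthogonal to $w_1,\dots,w_K$. Let $W^0=1+\omega_j/2$ on sheet $j$, with independent fair signs $\omega_j$. This weight is admissible. The cubes of $A$ lie on distinct sheets, so the average over $\omega$ of $|\int_AuW^0d\mu|$ is at least $1/(2M)$. By \eqref{eq:dual}, the average of $\lambda(A)$ is at least $1/(3M)$. Sum over the blocks, apply Lemma~\ref{lem:lower}, and take $E_W$.
\end{proof}

\end{document}
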